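\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\val}{\mathrm{val}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Integrality ratio 2 for nested solutions\\ of the Asymmetric TSP relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrality ratio of the standard LP relaxation of the \textsc{Asymmetric TSP} is at least 2, and it is open whether it equals 2.
We prove the matching upper bound, by a polynomial-time algorithm, for all LP solutions that arise by nesting symmetric, half-integral, and three-vertex solutions to any depth.
This class contains all cycle cut solutions, with arbitrary fractional values, and the family that gives the lower bound.
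We obtain the same tight bound for the path version.
\end{abstract}

\section{Introduction}

An instance of the \textsc{Asymmetric TSP} (ATSP) is a strongly connected digraph $G=(V,E)$ with costs $c:E\to\mathbb{R}_{\ge0}$.
The task is to find a cheapest \emph{tour}, that is, a closed walk visiting every vertex.
The usual lower bound is the linear program
\begin{equation}\label{eq:lp}
\begin{array}{@{}lrcll}
\multicolumn{5}{@{}l}{\min\ c(x):=\sum_{e\in E}c(e)x_e}\\[1mm]
\mbox{subject to} & x(\delta(U)) &\ge& 2 & (\emptyset\ne U\subsetneq V)\\
& x(\delta^+(v)) &=& x(\delta^-(v)) & (v\in V)\\
& x_e &\ge& 0 & (e\in E).
\end{array}
\end{equation}

Svensson, Tarnawski, and V\'egh [2020] proved that its integrality ratio is at most 506.
This bound was lowered to 22 and 17 by Traub and Vygen [2022, 2025], to less than 14.7 by Vygen [2026], and to less than 12.27 by Hajiaghayi and Yun [2026].
The best lower bound is 2, due to Charikar, Goemans, and Karloff [2006]. The question behind all this work is whether 2 is the truth.

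A solution $x$ is easy to round with factor 2 in two cases.
If $x$ is half-integral, then $2x$ is a tour.
If $x$ has the same value on opposite edges, one can use the edges of a suitable spanning tree in both directions.
Neither argument applies when such solutions are nested into each other, although nesting is how the lower bound arises.
We show that the factor 2 survives.

Call a set $U$ \emph{tight} if $x(\delta(U))=2$.
A \emph{hierarchy} for $x$ consists of a root $r\in V$ and a laminar family $\Lscr$ of tight subsets of $V\setminus\{r\}$ that includes $V\setminus\{r\}$ and all its singletons.
Let $L\in\Lscr$ have the children (maximal proper subsets in $\Lscr$) $L_1,\ldots,L_k$.
For $i\ne j$, let $x_{ij}$ be the total value of the edges from $L_i$ to $L_j$.
We call $L$
\begin{itemize}
\item a \emph{pair} if $k=2$;
\item \emph{symmetric} if $x_{ij}=x_{ji}$ for all $i\ne j$;
\item \emph{half-integral} if $2x_{ij}\in\mathbb{Z}$ for all $i\ne j$;
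\item a \emph{wheel} if, in some numbering, $x_{ij}=0$ unless $j\equiv i+1\pmod k$.
\end{itemize}
These conditions concern only the sums $x_{ij}$. They do not restrict the values of single edges or where these edges attach inside the children.
Every pair is a wheel.
We say that $L$ is \emph{plain} if every non-singleton $L'\in\Lscr$ with $L'\subseteq L$ is a pair, symmetric, or half-integral.
Our result is:

\begin{theorem}\label{thm:main}
Given an ATSP instance, a feasible solution $x$ of \eqref{eq:lp}, and a hierarchy for $x$ in which every set is plain or a wheel, one can compute a tour of cost at most $2c(x)$ in polynomial time.
The factor 2 is best possible, even if all non-singleton sets of the hierarchy are pairs.
\end{theorem}

If $x$ has a hierarchy of pairs, we call it a \emph{cycle cut solution}.
The closest earlier work is by Jin, Klein, and Williamson [2023], who introduced this class for the symmetric TSP and proved the conjectured ratio $\frac43$ for its half-integral members.
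They also use induction along the hierarchy.
For ATSP, we know of no earlier bound for this class other than the general ones.

The obstacle is that a tour may pass through a set of the hierarchy several times. Each extra pass costs a path, and these costs add up over the levels.
Our remedy is to bound the cost of a spanning walk \emph{plus} the cost of a shortest path with the same endpoints.
This sum obeys a recursion that loses nothing.

We do not settle the general question, and we do not improve the guarantee for arbitrary instances.
Theorem~\ref{thm:main} does show that nesting symmetric, half-integral, and three-vertex solutions cannot raise the lower bound.

\section{Passages and Prices}

Fix $x$, $r$, and $\Lscr$ as in Theorem~\ref{thm:main}, and let $n:=|V|$.
We delete all edges with $x_e=0$. For the running time, we assume that $x$ is rational and $c$ is integral.

\subsection{Reduction to Passages}\label{sec:reduction}

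\paragraph{Passages.}
Let $L\in\Lscr$. We call the edges in $\delta^-(L)$ its \emph{entries} and those in $\delta^+(L)$ its \emph{exits}.
As $L$ is tight, $x$ is a probability distribution on each of these two sets.
For an entry $e$ and an exit $f$, an \emph{$(e,f)$-passage} is a walk in $G[L]$ from the head of $e$ to the tail of $f$.
It is \emph{spanning} if it visits all of $L$.

For every such $(e,f)$, our algorithm stores one spanning passage, whose cost we denote by $\tau_L(e,f)$.
Let $d_L(e,f)$ be the cost of a shortest $(e,f)$-passage, and put
\[
\phi_L(e,f)\ :=\ \tau_L(e,f)+d_L(e,f),\qquad \val(L)\ :=\ \sum_{g\in E[L]}c(g)x_g.
\]

\paragraph{Main result.}
We will prove:

\begin{theorem}\label{thm:passages}
In polynomial time, one can compute spanning passages such that every $L\in\Lscr$ satisfies
\begin{equation}\label{eq:average}
\sum_{e\in\delta^-(L)}\ \sum_{f\in\delta^+(L)}x_ex_f\,\phi_L(e,f)\ \le\ 2\val(L).
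\end{equation}
\end{theorem}

Apply this to $L=V\setminus\{r\}$. By averaging, there are an entry $e$ and an exit $f$ with
\begin{equation}\label{eq:top}
\bigl(c(e)+\tau_L(e,f)+c(f)\bigr)+\bigl(c(e)+d_L(e,f)+c(f)\bigr)\ \le\ 2c(x).
\end{equation}
The first bracket is the cost of a tour. This gives the upper bound in Theorem~\ref{thm:main}; for tightness, see Section~\ref{sec:tight}.

\subsection{Outline of the Algorithm}

The algorithm handles each set after its children. For a singleton, all passages have cost zero.
For a plain set, it maintains a certificate that is stronger than \eqref{eq:average}.

\paragraph{Prices.}
\emph{Prices} for $L$ are numbers $p_L(e)$ for $e\in\delta(L)$, of arbitrary sign, such that
\begin{equation}\label{eq:prices}
\phi_L(e,f)\le p_L(e)+p_L(f)\ \text{ for all entries $e$ and exits $f$},\qquad
\sum_{e\in\delta(L)}x_e\,p_L(e)\le2\val(L).
\end{equation}
Clearly \eqref{eq:prices} implies \eqref{eq:average}. For a singleton we take all prices to be zero.

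\paragraph{Links and transitions.}
Now let $L$ have the children $L_1,\ldots,L_k$. We write $\tau_i,d_i,\phi_i,p_i$ for the data of $L_i$.
Let $\alpha_i$ be the total value of the entries of $L$ that enter $L_i$, and $\beta_i$ that of the exits of $L$ that leave $L_i$.
Then $\alpha$ and $\beta$ are probability vectors, with
\[
\alpha_i=1-\sum_{j\ne i}x_{ji},\qquad \beta_i=1-\sum_{j\ne i}x_{ij}.
\]
A \emph{link} is an edge between two different children.
A \emph{transition} at $L_i$ is a pair $(g,h)$ of an entry and an exit of $L_i$.
We build passages of $L$ from links by \emph{filling} transitions, either with the stored spanning passage of the child or with a shortest one.
Filling $(g,h)$ once in each way costs $\phi_i(g,h)$.

\paragraph{Budget.}
Suppose all children have prices. For a link $g$ from $L_i$ to $L_j$, define
\[
\bar c(g)\ :=\ 2c(g)+p_i(g)+p_j(g).
\]
If $x_{ij}>0$, let $g_{ij}$ be a link from $L_i$ to $L_j$ that minimizes $\bar c$, and let $\bar c_{ij}:=\bar c(g_{ij})$.
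The \emph{budget} of $L$ is $\Gamma:=\sum_{i\ne j}x_{ij}\bar c_{ij}$.
For $e\in\delta(L)$, let $p(e)$ be the price of $e$ in the child that it is incident to.

\begin{lemma}\label{lem:surcharge}
Suppose the children of $L$ have prices, and $u,v\in\mathbb{R}^k$ satisfy
\begin{equation}\label{eq:surcharge}
\phi_L(e,f)\ \le\ p(e)+p(f)+u_s+v_t
\end{equation}
whenever the entry $e$ enters $L_s$ and the exit $f$ leaves $L_t$, and
\begin{equation}\label{eq:budget}
\sum_{i=1}^k(\alpha_iu_i+\beta_iv_i)\ \le\ \Gamma.
\end{equation}
Then $p_L(e):=p(e)+u_s$ and $p_L(f):=p(f)+v_t$ are prices for $L$.
\end{lemma}

\begin{proof}
The first part of \eqref{eq:prices} is \eqref{eq:surcharge}. By \eqref{eq:budget} and the choice of the $g_{ij}$,
\begin{align*}
\sum_{e\in\delta(L)}x_e\,p_L(e)
&\ \le\ \sum_{e\in\delta(L)}x_e\,p(e)+\sum_{g\text{ link}}x_g\,\bar c(g)\\
&\ =\ \sum_{i=1}^k\sum_{e\in\delta(L_i)}x_e\,p_i(e)+2\sum_{g\text{ link}}x_g\,c(g)\ \le\ 2\val(L).\qedhere
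\end{align*}
\end{proof}

\section{Prices for Plain Sets}

In this section we prove:

\begin{lemma}\label{lem:plain}
Let $L$ be a pair, symmetric, or half-integral.
Given spanning passages and prices for its children, we can compute spanning passages and prices for $L$ in polynomial time.
\end{lemma}

The main idea is visible for a pair with links in both directions.
If we enter at $L_1$ and leave from $L_2$, then the spanning passage and the short passage both use $g_{12}$. Every transition is filled once in each way, so we pay $\bar c_{12}$ on top of $p(e)+p(f)$.

If we enter and leave at $L_1$, then the spanning passage needs a detour to $L_2$.
The detour contains a spanning passage of $L_2$ and a short passage of $L_1$, and the prices say nothing useful about either alone.
However, the two missing passages form exactly the detour that is needed when we enter and leave at $L_2$.
So the two detours together cost at most $\bar c_{12}+\bar c_{21}$. This turns out to suffice.

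\subsection{Passages from a Tree}

Let $i\ne j$ with $x_{ij}>0$ and $x_{ji}>0$.
The \emph{detour} from $i$ to $j$ is the closed walk consisting of $g_{ij}$, the spanning $(g_{ij},g_{ji})$-passage of $L_j$, the link $g_{ji}$, and a shortest $(g_{ji},g_{ij})$-passage of $L_i$.
The detours from $i$ to $j$ and from $j$ to $i$ have total cost
\[
2c(g_{ij})+2c(g_{ji})+\phi_j(g_{ij},g_{ji})+\phi_i(g_{ji},g_{ij})\ \le\ \bar c_{ij}+\bar c_{ji}.
\]
Hence we can fix upper bounds $\kappa_{ij}$ and $\kappa_{ji}$ on their costs with
\begin{equation}\label{eq:kappa}
\kappa_{ij}+\kappa_{ji}\ =\ \bar c_{ij}+\bar c_{ji}.
\end{equation}
For a spanning tree $T$ on $\{1,\ldots,k\}$, let $T_s$ denote $T$ oriented away from $s$.

\begin{lemma}\label{lem:tree}
Let $T$ be a spanning tree on $\{1,\ldots,k\}$ with $x_{ij}>0$ and $x_{ji}>0$ for all $\{i,j\}\in T$.
Choose $\psi\in\mathbb{R}^k$ with $\psi_1=0$ and $\psi_j-\psi_i=\bar c_{ij}-\kappa_{ij}$ for all $\{i,j\}\in T$.
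Then we can compute spanning passages of $L$ such that \eqref{eq:surcharge} holds with
\[
u_s=\kappa(T_s)-\psi_s,\qquad v_t=\psi_t.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, $\bar c_{ij}-\kappa_{ij}$ changes sign when $i$ and $j$ are swapped. As $T$ is a tree, $\psi$ exists.

Let $e$ enter $L_s$ and $f$ leave $L_t$, and let $P$ be the $s$-$t$-path in $T_s$.
Consider the sequence formed by $e$, the links $g_{ij}$ for $(i,j)\in P$, and $f$.
Fill its transitions once with shortest and once with spanning passages.
This gives two $(e,f)$-passages of $L$, of total cost at most $p(e)+p(f)+\bar c(P)$.

To the second one, add the detour from $i$ to $j$ for each $(i,j)\in T_s\setminus P$, in order of increasing distance from $s$.
When a detour is added, all of $L_i$ is already visited, so the detour can be spliced into the walk.
The result is a spanning passage. Therefore
\[
\phi_L(e,f)-p(e)-p(f)\ \le\ \bar c(P)+\kappa(T_s)-\kappa(P)\ =\ \kappa(T_s)+\psi_t-\psi_s.\qedhere
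\]
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:plain} for pairs.}
From $\alpha_1+\alpha_2=1$ we get $x_{12}+x_{21}=1$. Thus $\alpha_1=\beta_2=x_{12}$ and $\alpha_2=\beta_1=x_{21}$.
If both are positive, apply Lemma~\ref{lem:tree} to the tree with one edge.
It gives $u_1+v_2=\bar c_{12}$ and $u_2+v_1=\bar c_{21}$, so \eqref{eq:budget} holds with equality.

If, say, $x_{21}=0$, then all entries enter $L_1$ and all exits leave $L_2$.
We fill the sequence $e,g_{12},f$ in both ways and take $u_1=0$ and $v_2=\bar c_{12}=\Gamma$.
In either case Lemma~\ref{lem:surcharge} applies. \qed

\medskip
For a symmetric set we need one tree that is cheap on average over its possible roots.
The following lemma provides it. We prove it in Section~\ref{sec:root}.

\begin{lemma}\label{lem:root}
Let $z$ be a rational point with positive entries in the spanning tree polytope of a graph on $\{1,\ldots,k\}$.
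Let $\alpha$ be a probability vector with $z(\delta(j))=2-2\alpha_j$ for all $j$.
Given integers $\kappa_{ij}$ and $\kappa_{ji}$ for each edge $\{i,j\}$, we can find in polynomial time a spanning tree $T$ with
\begin{equation}\label{eq:root}
\sum_{s=1}^k\alpha_s\,\kappa(T_s)\ \le\ \sum_{\{i,j\}}z_{ij}\,\frac{\kappa_{ij}+\kappa_{ji}}2.
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma~\ref{lem:plain} for symmetric sets.}
Put $z_{ij}:=x_{ij}+x_{ji}=2x_{ij}$, and consider the graph of all $\{i,j\}$ with $z_{ij}>0$.
For $\emptyset\ne S\subseteq\{1,\ldots,k\}$, the total $z$-value inside $S$ is
\[
|S|-x\Bigl(\delta^-\Bigl(\,\bigcup_{i\in S}L_i\Bigr)\Bigr)\ \le\ |S|-1,
\]
with equality for $S=\{1,\ldots,k\}$. So $z$ is in the spanning tree polytope.
Symmetry also gives $\alpha=\beta$ and $z(\delta(j))=2-2\alpha_j$.

Apply Lemma~\ref{lem:tree} to the tree from Lemma~\ref{lem:root}.
Since $\alpha=\beta$, the terms $\psi_i$ cancel in \eqref{eq:budget}, and what remains is the left-hand side of \eqref{eq:root}.
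By \eqref{eq:kappa}, the right-hand side of \eqref{eq:root} equals $\Gamma$. Now use Lemma~\ref{lem:surcharge}. \qed

\subsection{Half-Integral Sets}

Here a link need not have a reverse link, so detours may not exist.
Instead we take all edges and remove a path, chosen from one of two disjoint arborescences so that the rest stays connected.
This way of finding a removable path is classical; cf.\ Mader [1981].

\begin{theorem}[Edmonds {[1973]}]\label{thm:edmonds}
Let $s_1,s_2$ be vertices of a digraph, possibly equal.
There are two edge-disjoint spanning arborescences rooted at $s_1$ and $s_2$ if and only if every nonempty vertex set $S$ is entered by at least $|\{a\in\{1,2\}:s_a\notin S\}|$ edges.
They can be found in polynomial time.
\end{theorem}

\paragraph{Proof of Lemma~\ref{lem:plain} for half-integral sets.}
Let $D$ be the digraph on $\{1,\ldots,k\}$ with $2x_{ij}$ copies of $g_{ij}$ for all $i\ne j$. Then $\bar c(D)=2\Gamma$.
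The vectors $\alpha$ and $\beta$ are half-integral, so there are $s_1,s_2,t_1,t_2$ with $2\alpha_i=|\{a:s_a=i\}|$ and $2\beta_i=|\{a:t_a=i\}|$ for all $i$.
The cut constraint for $\bigcup_{i\in S}L_i$ says that $|\delta_D^-(S)|+|\{a:s_a\in S\}|\ge2$.
Hence Theorem~\ref{thm:edmonds} yields edge-disjoint spanning arborescences $A_1,A_2$ of $D$, rooted at $s_1,s_2$.

For $a=1,2$, take any entry $e_a$ of $L$ that enters $L_{s_a}$ and any exit $f_a$ of $L$ that leaves $L_{t_a}$.
We construct spanning passages with
\begin{equation}\label{eq:quad}
\phi_L(e_1,f_1)+\phi_L(e_2,f_2)\ \le\ p(e_1)+p(f_1)+p(e_2)+p(f_2)+2\Gamma.
\end{equation}

Let $\bar D$ arise from $D$ by adding $e_1,e_2,f_1,f_2$ as four distinct edges.
Each child has two entering and two leaving edges in $\bar D$.
Let $P_a$ consist of $e_a$, the $s_a$-$t_a$-path in $A_a$, and $f_a$.
These two paths are edge-disjoint, and each visits a child at most once.
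So we can group the four edges at child $i$ into two transitions $\theta_1^i,\theta_2^i$ such that $P_a$ uses $\theta_a^i$ if it visits $i$.

Put $H_1:=\bar D-P_2$ and $H_2:=\bar D-P_1$. Then $H_a$ contains $e_a$, $f_a$, $A_a$, and all transitions $\theta_a^i$.
In $H_a$, fill each $\theta_a^i$ with the spanning passage. Fill all other transitions of $H_1,H_2,P_1,P_2$ with shortest passages.

After this, $H_a-\{e_a,f_a\}$ is connected and spans $L$, because it contains $A_a$ and a spanning walk of every child.
It also has the degrees of a walk from the head of $e_a$ to the tail of $f_a$. By Euler's theorem, it is a spanning $(e_a,f_a)$-passage.
The filled path $P_a$ gives an upper bound on $d_L(e_a,f_a)$.

Together, $H_1,H_2,P_1,P_2$ contain each edge of $D$ twice and each transition twice, once filled in each way.
So the four passages cost at most $\bar c(D)+p(e_1)+p(f_1)+p(e_2)+p(f_2)$, which proves \eqref{eq:quad}.

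We do this for all choices of $e_1,e_2,f_1,f_2$, and again with $t_1$ and $t_2$ swapped. For each $(e,f)$ we store the cheapest spanning passage found.
Let $M_{ab}$ be the maximum of $\phi_L(e,f)-p(e)-p(f)$ over the entries $e$ at $L_{s_a}$ and exits $f$ at $L_{t_b}$.
By \eqref{eq:quad},
\[
M_{11}+M_{22}\le2\Gamma\qquad\text{and}\qquad M_{12}+M_{21}\le2\Gamma.
\]
Increase $M_{22}$ and $M_{21}$ until both are equalities.
Then we can write $M_{ab}=u'_a+v'_b$ with $u'_1+u'_2+v'_1+v'_2=2\Gamma$.
Set $u_i:=\min\{u'_a:s_a=i\}$ and $v_i:=\min\{v'_b:t_b=i\}$, or zero if the respective set is empty.
These numbers satisfy \eqref{eq:surcharge} and \eqref{eq:budget}, and Lemma~\ref{lem:surcharge} applies. \qed

\subsection{A Tree with a Random Root: Proof of Lemma~\ref{lem:root}}\label{sec:root}

For positive edge weights $\lambda$, a \emph{$\lambda$-uniform tree} is a random spanning tree $T$ drawn with probability proportional to $\prod_{e\in T}\lambda_e$.

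\begin{theorem}[Asadpour et al.\ {[2017]}]\label{thm:entropy}
Let $z$ be a rational point with positive entries in the spanning tree polytope, and let $\epsilon>0$.
In time polynomial in the input size and $\log\frac1\epsilon$, one can compute $\lambda$ such that a $\lambda$-uniform tree contains each edge $e$ with probability $\tilde z_e\le(1+\epsilon)z_e$.
\end{theorem}

We will see that such a tree, oriented away from an independent root drawn from $\alpha$, uses the two directions of each edge almost equally often.
For $\tilde z=z$, this amounts to a known identity for effective resistances; see Devriendt and Lambiotte [2022], where $\alpha$ appears as resistance curvature.

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Take $\lambda$ from Theorem~\ref{thm:entropy}. The entries of $z$ and of $\tilde z$ both sum to $k-1$, so $\eta:=\|z-\tilde z\|_1\le2\epsilon k$.
Let $T$ be $\lambda$-uniform, draw $s$ independently from $\alpha$, and put $y_{ij}:=\Pr[(i,j)\in T_s]$.
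Then $y_{ij}+y_{ji}=\tilde z_{ij}$.
Every vertex except the root has one entering edge, so $\sum_iy_{ij}=1-\alpha_j$. Hence
\begin{equation}\label{eq:inflow}
\sum_i(y_{ij}-y_{ji})\ =\ 2(1-\alpha_j)-\tilde z(\delta(j))\ =\ z(\delta(j))-\tilde z(\delta(j)).
\end{equation}

Define the weight of a forest as the product of its $\lambda$-values.
Let $Z$ be the total weight of the spanning trees.
Let $F(a,b)$ be the total weight of the spanning forests with two components that separate $a$ from $b$; thus $F(a,a)=0$.
Deleting $\{i,j\}$ maps the trees with $(i,j)\in T_s$ bijectively to the forests with two components that separate $j$ from both $i$ and $s$.
So for fixed $s$,
\begin{equation}\label{eq:forests}
\Pr[(i,j)\in T_s]\ =\ \frac{\lambda_{ij}}{2Z}\,\bigl(F(i,j)+F(s,j)-F(s,i)\bigr).
\end{equation}
With $\pi_j:=\frac1Z\sum_s\alpha_sF(s,j)$, this gives
\[
y_{ij}-y_{ji}\ =\ \lambda_{ij}(\pi_j-\pi_i).
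\]

Consider an edge $\{i,j\}$ with $\pi_j>\pi_i$, and sum \eqref{eq:inflow} over $U:=\{l:\pi_l\ge\pi_j\}$.
On the left, edges inside $U$ cancel and every edge of $\delta(U)$ contributes a nonnegative amount. The right-hand side is at most $2\eta$.
Thus $|y_{ij}-y_{ji}|\le2\eta$ for every edge, and so $|y_{ij}-\frac12z_{ij}|\le2\eta$.
The expectation of the left-hand side of \eqref{eq:root} is $\sum_{(i,j)}y_{ij}\kappa_{ij}$. It therefore exceeds the right-hand side by at most $2\eta\|\kappa\|_1$.

We find a tree that is no worse than this expectation by fixing the edges one at a time.
The conditional expectations can be computed: \eqref{eq:forests} remains valid when we restrict to trees and forests with some other edges prescribed or forbidden, and the matrix-tree theorem evaluates its terms.

Finally, let $N$ be a common denominator of all $\alpha_s$ and all $\frac12z_{ij}$.
Both sides of \eqref{eq:root} are multiples of $\frac1N$.
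If we choose $\epsilon$ with $4\epsilon k\|\kappa\|_1<\frac1N$, the tree that we find satisfies \eqref{eq:root} exactly.
\end{proof}

\section{Wheels and the Cost of the Tour}

A wheel need not have prices.
Let $L$ be a directed circuit on $k\ge3$ single vertices, with unit costs and $x_{i,i+1}=1-\frac1k$. Then $\val(L)=k-1$ and $\alpha_i=\beta_i=\frac1k$.
If we enter at $i$ and leave from $i-2$, the shortest passage costs $k-2$, and any spanning passage costs at least $2k-2$.
Averaging over $i$, prices would give $3k-4\le2k-2$, which is false.

The bound \eqref{eq:average}, in which entry and exit are independent, is still preserved.

\begin{lemma}\label{lem:wheel}
Let $L$ be a wheel whose children satisfy \eqref{eq:average}.
Then we can compute spanning passages of $L$ that satisfy \eqref{eq:average} in polynomial time.
\end{lemma}

\begin{proof}
Indices are taken modulo $k$. Put $w_m:=1-x_{m,m+1}$. Then $w_m=\beta_m=\alpha_{m+1}$ and $\sum_mw_m=1$.
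Draw the following independently, each with probability proportional to $x$: an entry $e$ of $L$, an exit $f$ of $L$, and a link $g_m$ from $L_m$ to $L_{m+1}$ for every $m$ with $w_m<1$.
Suppose $e$ enters $L_{i+1}$ and $f$ leaves $L_j$. Then $i$ and $j$ are independent, and both have distribution $w$.

Let $P$ be the sequence $e,g_{i+1},\ldots,g_{j-1},f$. It visits the children $L_{i+1},\ldots,L_j$ once each; these are all children if $i=j$.
Let $H$ consist of a second copy of $P$ and, if $i\ne j$, the closed sequence $g_1,\ldots,g_k$.
All these links are defined, because $w_m=1$ forces $i=j=m$.

For each child $L_m$, let $a_m:=e$ if $m=i+1$ and $a_m:=g_{m-1}$ otherwise. Let $b_m:=f$ if $m=j$ and $b_m:=g_m$ otherwise.
The transition $(a_m,b_m)$ occurs in $H$. We fill one occurrence with the spanning passage, and all other transitions of $P$ and $H$ with shortest passages.
This turns $H$ into a spanning $(e,f)$-passage of $L$, and $P$ into some $(e,f)$-passage.
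We compute their expected total cost.

Let $N_m(i,j)$ be the number of copies of $g_m$ in $P$ and $H$ together. We claim that
\[
N_m(i,j)+N_m(j,i)\ =\ 2\cdot\mathbf 1_{m\ne i}+2\cdot\mathbf 1_{m\ne j}.
\]
For $i=j$ this is immediate.
For $i\ne j$, the closed sequences contribute 2. The two copies of $P$ contribute another 2 for exactly one of $(i,j)$ and $(j,i)$ if $m\notin\{i,j\}$, and nothing otherwise.
Since $(i,j)$ and $(j,i)$ have the same distribution, $\mathbb{E}[N_m]=2(1-w_m)$.
So every link $g$ is used $2x_g$ times in expectation.
Counting also the two copies of $f$, the expected number of transitions at $L_m$ is $2(1-w_m)+2w_m=2$.

The edge $a_m$ is determined by $e$ and $g_{m-1}$, and $b_m$ is determined by $f$ and $g_m$.
Hence they are independent, and they are distributed according to $x$ on $\delta^-(L_m)$ and $\delta^+(L_m)$.
Let $B$ be the event that $m\in\{i+1,j\}$.
If $B$ occurs, then $P$ contains $(a_m,b_m)$, filled with a shortest passage.
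Every other transition at $L_m$ that is filled with a shortest passage equals $(g_{m-1},g_m)$.
The number of these depends only on $(i,j)$, and its expectation is $2-1-\Pr[B]=1-\Pr[B]$.
On the complement of $B$ we have $(a_m,b_m)=(g_{m-1},g_m)$, and the links are independent of $(i,j)$.
So the shortest passages in $L_m$ have expected total cost $\mathbb{E}[d_m(a_m,b_m)]$.

Altogether, by \eqref{eq:average} for the children, the expected cost of the two passages is
\[
2\sum_{g\text{ link}}x_g\,c(g)+\sum_{m=1}^k\mathbb{E}\bigl[\phi_m(a_m,b_m)\bigr]\ \le\ 2\val(L).
\]
For fixed $(e,f)$, the cost is a sum of terms that each involve at most two of the $g_m$.
We can therefore choose these links deterministically by conditional expectations.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:passages}.}
All children of a plain set are plain. By induction, Lemma~\ref{lem:plain} gives prices, and hence \eqref{eq:average}, for every plain set.
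All other sets are wheels, and Lemma~\ref{lem:wheel} gives \eqref{eq:average} for them, again by induction.

There are $O(n)$ sets.
A stored passage of a set with $k$ children consists of one stored passage per child, $O(k)$ links, and $O(k)$ shortest paths. So it has $O(n^2)$ edges.
All prices are integers. They arise from edge costs and the prices of the children by polynomially many additions and subtractions, so their length grows by $O(\log n)$ bits per level.
Hence the total running time is polynomial. \qed

\section{Final Remarks}

\subsection{Tightness and Cycle Cut Solutions}\label{sec:tight}

\paragraph{Tightness.}
Charikar, Goemans, and Karloff [2006] gave instances in which $x\equiv\frac12$ is feasible and every tour costs at least $(2-o(1))\,c(x)$.
Each building block in their recursive construction is a row of smaller blocks and single vertices, in which neighbors are joined by one edge in each direction. The outermost row is closed to a ring.
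Merging neighbors one at a time produces only tight sets.
After replacing the sets that contain $r$ by their complements, we obtain a hierarchy of pairs.
This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Finding the hierarchy.}
For a cycle cut solution, the hierarchy need not be given.
The tight sets are the shores of minimum cuts in the underlying undirected graph, and these can be listed in polynomial time (Nagamochi, Nishimura, and Ibaraki [1997]).
Dynamic programming over this list finds a hierarchy of pairs if one exists.

Jin, Klein, and Williamson [2023] require every non-singleton tight set to be a union of two smaller tight sets $A$ and $B$.
This implies our definition, because $B\setminus A$ is then tight by posimodularity.

\paragraph{Large denominators.}
Cycle cut solutions cannot be reduced to the half-integral case by taking convex combinations.
For $k\ge3$, order the vertices as $q,a_1,b_1,\ldots,a_{k-1},b_{k-1},r$.
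Put value $\frac1k$ on each of the $k$ increasing paths $P_i=(q,b_{i-1},a_i,r)$, where $b_0$ and $a_k$ are omitted.
Also put $\frac1k$ on the decreasing path through all vertices, and on each of the $k-1$ decreasing paths that skip exactly one pair $a_i,b_i$.

All singletons and all proper prefixes of the order are tight.
Each vertex other than $q$ and $r$ is joined to earlier vertices by total value 1. So $x(E[U])\le|U|-1$ for $\emptyset\ne U\subseteq V\setminus\{r\}$, and $x$ is a feasible cycle cut solution.

Any solution in a convex decomposition of $x$ has these tight sets too, so its increasing edges form a unit flow, say with value $\mu_i$ on $P_i$.
The edge $(b_i,a_i)$ is the only decreasing edge leaving $b_i$ and the only one entering $a_i$.
Thus $1-\mu_{i+1}=1-\mu_i$, and all $\mu_i$ equal $\frac1k$.

\paragraph{Extreme points with largest support.}
Add the constraints $x(\delta^-(v))=1$ to \eqref{eq:lp}.
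An extreme point then has at most $3n-4$ edges in its support (Goemans [2006]).
Indeed, by standard uncrossing it is determined by the degree equations, of rank at most $2n-1$, and by the sets of a maximal hierarchy.
Apart from the singletons and $V\setminus\{r\}$, there are at most $n-3$ such sets, with equality only for a hierarchy of pairs.
So Theorem~\ref{thm:main} covers every extreme point that attains this bound.

\subsection{Path Version and Open Cases}

\paragraph{Path version.}
Let $x$ be a solution of the standard relaxation, with degree constraints, of the \textsc{Asymmetric Path TSP} with endpoints $s$ and $t$.
Identifying $s$ and $t$ to a root $r$ gives a solution of \eqref{eq:lp}. Suppose it has a hierarchy as in Theorem~\ref{thm:main}.
Both brackets in \eqref{eq:top} are then costs of $s$-$t$-walks, and the first walk visits all vertices.
It therefore costs at most $2c(x)-\mathrm{dist}(s,t)$.
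Splitting the root in the instances of Section~\ref{sec:tight} shows that the factor 2 is tight here as well.

\paragraph{Open cases.}
We do not know how to treat a set with arbitrary values $x_{ij}$.
The smallest remaining step is a symmetric or half-integral set that contains a wheel without prices.
Our arguments for such a set need prices for its children, whereas Lemma~\ref{lem:wheel} supplies only \eqref{eq:average}.

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi [2017]. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Operations Research} 65.
\item M.~Charikar, M.~X. Goemans, and H.~Karloff [2006]. On the integrality ratio for the asymmetric traveling salesman problem. \emph{Mathematics of Operations Research} 31.
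\item K.~Devriendt and R.~Lambiotte [2022]. Discrete curvature on graphs from the effective resistance. \emph{Journal of Physics: Complexity} 3.
\item J.~Edmonds [1973]. Edge-disjoint branchings. In: \emph{Combinatorial Algorithms} (R.~Rustin, ed.).
\item M.~X. Goemans [2006]. Minimum bounded degree spanning trees. \emph{Proceedings of FOCS 2006}.
\item M.~Hajiaghayi and C.~Yun [2026]. A common improved bound for asymmetric TSP and path TSP. arXiv:2611.18498.
\item B.~Jin, N.~Klein, and D.~P. Williamson [2023]. A $4/3$-approximation algorithm for half-integral cycle cut instances of the TSP. \emph{Proceedings of IPCO 2023}; arXiv:2211.04639.
\item W.~Mader [1981]. On a property of $n$-edge-connected digraphs. \emph{Combinatorica} 1.
\item H.~Nagamochi, K.~Nishimura, and T.~Ibaraki [1997]. Computing all small cuts in an undirected network. \emph{SIAM Journal on Discrete Mathematics} 10.
\item O.~Svensson, J.~Tarnawski, and L.~A. V\'egh [2020]. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{Journal of the ACM} 67.
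\item V.~Traub and J.~Vygen [2022]. An improved approximation algorithm for the asymmetric traveling salesman problem. \emph{SIAM Journal on Computing} 51.
\item V.~Traub and J.~Vygen [2025]. \emph{Approximation Algorithms for Traveling Salesman Problems}. Cambridge University Press.
\item J.~Vygen [2026]. Better approximation guarantee for Asymmetric TSP. arXiv:2603.14334.
\end{list}

\end{document}
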